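\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\Tv}{\check{T}_v}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{A short proof of Touikan's theorem on the\\ one-endedness of graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touikan's theorem describes how a splitting of a group over a finite subgroup shows up in a vertex group of any splitting over infinite, finitely generated subgroups. We give a short proof that uses only axes of hyperbolic elements and a count of edges, with no core and no square complex. We also show that the original statement must be corrected in one degenerate case, which does not occur for reduced graphs of groups.
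\end{abstract}

\section{Introduction}

The ends of a finitely generated group can be detected by its actions on trees. By Stallings' theorem \cite{Stallings} and Bass--Serre theory \cite{Serre}, such a group has more than one end exactly when it acts on a tree with finite edge stabilizers and no global fixed point. More generally, a group $G$ is \emph{many ended relative to} a collection $\calH$ of subgroups if it has such an action in which each member of $\calH$ fixes a vertex. Otherwise it is \emph{one ended relative to} $\calH$.

Suppose that a many ended group is given as a graph of groups with infinite, finitely generated edge groups. Touikan \cite[Theorem 3.1]{Touikan} showed that some vertex group then splits relative to its incident edge groups, either over finite groups or over pieces of a single incident edge group. This extends work of Shenitzer \cite{Shenitzer} and Swarup \cite{Swarup} on free groups. Our purpose is to give a short proof of this result, which appears below as Theorem~\ref{thm:main}. A typical consequence is the following criterion from \cite{Touikan}; for graphs of free groups see also \cite{DF,Wilton}.

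\begin{cor}\label{cor:two-ended}
Let $T$ be a minimal cocompact $G$-tree with two-ended edge groups. Suppose that each vertex group $G_v$ is one ended relative to the collection formed by its incident edge groups and the groups $H^g\cap G_v$, for $H\in\calH$ and $g\in G$. Then $G$ is one ended relative to $\calH$.
\end{cor}

The statement in \cite{Touikan} needs one correction. It asserts that the splitting of the vertex group can always be taken non-trivial and minimal. Example~\ref{ex:degenerate} shows that this can fail when the graph of groups has an edge, not a loop, whose group equals an adjacent vertex group. Theorem~\ref{thm:main} gives every other assertion of the original for all trees, and gives non-triviality and minimality outside an explicit degenerate case. In particular it gives the original statement in full for reduced trees. It also does not require $G$ to be finitely generated. The correction does not affect the criterion above.

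\begin{proof}[Proof of Corollary \ref{cor:two-ended}]
We may assume that $T$ is not a point. Suppose that $G$ is many ended relative to $\calH$, and apply Theorem~\ref{thm:main}. Infinite subgroups of a two-ended group have finite index, so an essential splitting of such a group has finite vertex groups. Hence $\Tv$ has finite edge groups in both cases of the theorem. The degenerate case is impossible: by minimality $v$ has a second edge, whose infinite stabilizer would have finite index in $G_v=G_e$. So $\Tv$ is non-trivial, contradicting the hypothesis on $G_v$.
\end{proof}

The closest earlier arguments are two-dimensional. Touikan starts from Guirardel's core of a product of two trees \cite{Guirardel-core}, whose existence and cocompactness he takes as input. He shaves the core in two stages, finds a free face, and follows the effect of collapsing that face on a leaf space. Earlier, Diao and Feighn \cite[\S7]{DF} proved a generalized Shenitzer--Swarup theorem by assembling minimal subtrees into a square complex and simplifying it repeatedly; compare \cite[Lemma 4.1]{BF}.

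We keep the central idea of these proofs, which is that a finite tree has a leaf. Our observation is that no complex has to be built, shaved or collapsed in order to use it. Given an edge $k$ with finite stabilizer in one tree, consider the edges of the other tree whose stabilizers have an axis through $k$. A direct count shows that there are finitely many, and the required splitting can be written down at a leaf of the forest they form.

The ingredients have precedents. The pairs of edges we count correspond to the squares of the asymmetric core of Fujiwara--Papasoglu \cite{FP} and Guirardel \cite[\S11]{Guirardel-core}, and the count is an elementary relative of the finiteness of Scott's intersection number \cite{Scott}. The tree we write down is the one Touikan obtains, described as the skeleton of a transverse covering in the sense of Guirardel \cite{Guirardel-limit}. Beyond Bass--Serre theory, the proof quotes only the textbook facts (A1)--(A3) below.

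\section{Preliminaries}

\subsection{Group actions and axes}

Trees are simplicial, and groups act on them without inversions. We write $G_x$ for the stabilizer of a vertex or edge $x$. A subgroup is \emph{elliptic} if it fixes a vertex. A $G$-tree is \emph{non-trivial} if $G$ is not elliptic, \emph{minimal} if it has no proper invariant subtree, and \emph{cocompact} if it has finitely many orbits of edges. It is \emph{reduced} if, whenever $G_e=G_v$ for an edge $e$ at a vertex $v$, the two ends of $e$ lie in the same orbit \cite{Forester}.

An element that fixes no vertex is \emph{hyperbolic}, and translates along a unique line, its \emph{axis}. For a group $K$ acting on a tree $S$, let $S(K)$ be the union of the axes of the hyperbolic elements of $K$. The following facts are standard; see \cite[I.6.4--6.5]{Serre} and \cite[\S7]{Bass}.

\begin{enumerate}[({A}1)]
\item If $S(K)$ is non-empty, it is a $K$-invariant subtree, contained in every $K$-invariant subtree.
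\item Let $K$ be finitely generated. Then $S(K)$ has finitely many $K$-orbits of edges, and if $S(K)$ is empty then $K$ is elliptic.
\item If $K$ is elliptic, it fixes a vertex in every $K$-invariant subtree.
\end{enumerate}

We call a $K$-tree $S$, or the corresponding splitting, \emph{essential} if $S=S(K)$. Such a tree is non-trivial and minimal. Each of its edges separates it into two infinite pieces, so it is also essential in the sense of \cite{Touikan}. We write $L\prec K$ if $L$ is a vertex group of an essential splitting of $K$ with finite edge groups.

\subsection{Replacing subtrees by stars}

The next lemma is the simplicial case of the skeleton construction in \cite{Guirardel-limit}.

\begin{lem}\label{lem:stars}
Let $(Y_i)_{i\in I}$ be subtrees of a tree $Y$ such that every edge of $Y$ lies in exactly one of them. Form a graph $X$ from the vertices of $Y$ by adding, for each $i$, a new vertex $v_i$ joined to every vertex of $Y_i$. Then $X$ is a tree.
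\end{lem}

\begin{proof}
The two ends of an edge of $Y$ have a common neighbour in $X$, so $X$ is connected. An embedded cycle $y_0,v_{i_1},y_1,\dots,v_{i_n},y_n=y_0$ in $X$ would give non-degenerate segments $[y_{j-1},y_j]\subset Y_{i_j}$, no two of which share an edge. Together they would form a closed path without backtracking in the tree $Y$.
\end{proof}

\subsection{Finding a leaf}

Let $T$ be a cocompact $G$-tree, not a point, whose edge groups are infinite and finitely generated. Let $S$ be a non-trivial $G$-tree with finite edge groups. For a vertex or edge $x$ of $T$, put $S_x=S(G_x)$. Then $gS_x=S_{gx}$ for all $g\in G$, and $S_f\subset S_v$ whenever $f$ is an edge at $v$.

\begin{lem}\label{lem:leaf}
\leavevmode
\begin{enumerate}
\item Each edge $k$ of $S$ lies in $S_f$ for only finitely many edges $f$ of $T$.
\item There are a vertex $v$ of $T$ and an edge $k$ of $S_v$ such that $k\subset S_f$ for at most one edge $f$ at $v$.
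\end{enumerate}
\end{lem}

\begin{proof}
Consider the pairs $(f,l)$, where $f$ is an edge of $T$ and $l$ is an edge of $S_f$. By (A2) and the cocompactness of $T$, they fall into finitely many $G$-orbits. Each orbit contains at most $|G_k|$ pairs with $l=k$. This proves the first assertion.

Next, some $S_v$ is non-empty. Suppose not, and let $f$ be an edge at a vertex $v$. By (A2), the group $\bk{G_f,g}$ fixes a vertex of $S$ for every $g\in G_v$. Since $G_f$ is infinite, it cannot fix two vertices of $S$. So $G_f$ and $G_v$ have the same unique fixed vertex $p_v$. Adjacent vertices of $T$ therefore give the same $p_v$, and $p_v$ does not depend on $v$. Then $gp_v=p_{gv}=p_v$ for all $g\in G$, contradicting the non-triviality of $S$.

Choose an edge $k$ of a non-empty $S_v$. The vertices and edges $x$ of $T$ with $k\subset S_x$ form a non-empty subforest of $T$. It has finitely many edges, so it has a vertex of valence at most one.
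\end{proof}

\section{The main theorem and its proof}

We keep the labels of \cite[Theorem 3.1]{Touikan}, where $T$ and $S$ are called $T_\infty$ and $T_{\mathcal F}$. Finite generation of the edge groups of $T$ is a standing assumption there, and non-triviality of $S$ is implicit. That paper also assumes that $S$ is minimal and cocompact, so if $T$ is a point one can take $\Tv=S$. We leave that case aside.

\begin{thm}[Main Theorem]\label{thm:main}
Let $T$ be a cocompact $G$-tree, not a point, whose edge groups are infinite and finitely generated. Let $S$ be a non-trivial $G$-tree with finite edge groups, on which every member of a collection $\calH$ of subgroups is elliptic. Then there are a vertex $v$ of $T$ and a cocompact $G_v$-tree $\Tv$, not a point, on which the following groups are elliptic:
\begin{enumerate}[(i)]
\item $G_f$, for every edge $f$ of $T$ at $v$;
\item $H^g\cap G_v$, for all $H\in\calH$ and $g\in G$.
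\end{enumerate}
In addition, one of the following holds.
\begin{enumerate}[(1)]
\item The edge groups of $\Tv$ are finite.
\item There is an edge $e$ at $v$ with these properties.
\begin{enumerate}[(a)]
\item $G_e$ has an essential one-edge splitting (an amalgam or an HNN extension) over a finite group.
\item $G_e$ is the stabilizer of a vertex $v_e$ of $\Tv$.
\item Each edge group of $\Tv$ is conjugate in $G_v$ to a vertex group of the splitting in (a), hence to a group $\prec G_e$.
\item Each vertex group of $\Tv$ that is not conjugate in $G_v$ to $G_e$ is a vertex group of an essential one-edge splitting of $G_v$ over a finite group, hence is $\prec G_v$.
\end{enumerate}
\end{enumerate}
The tree $\Tv$ is non-trivial and minimal unless (2) holds with $G_e=G_v$. In that \emph{degenerate case}, the ends of $e$ lie in different $G$-orbits, and the stabilizers of all other edges at $v$ have infinite index in $G_v$. In particular, $\Tv$ is non-trivial and minimal whenever $T$ is reduced.
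\end{thm}

\begin{proof}
Take $v$ and $k$ from Lemma~\ref{lem:leaf}. Let $\pi\colon S_v\to Y$ collapse every edge outside the orbit $G_vk$, and identify the edges of $Y$ with this orbit. An axis through $k$ maps onto an axis through $k$. So $Y$ is an essential one-edge splitting of $G_v$ over a finite group.

By (A3), a subgroup of $G_v$ that is elliptic on $S$ is elliptic on $Y$. This applies to the groups in (ii). For an edge $f$ at $v$, we also have:
\begin{equation}\label{eq:elliptic}
\text{if $S_f$ contains no edge of $G_vk$, then $G_f$ is elliptic on $Y$.}\tag{$*$}
\end{equation}
Indeed, either $S_f$ is empty and (A2) applies, or $\pi(S_f)$ is a vertex fixed by $G_f$.

Suppose first that $k\not\subset S_f$ for every edge $f$ at $v$. By equivariance, none of these $S_f$ contains an edge of $G_vk$. So $\Tv=Y$ satisfies (i), (ii) and (1), and is non-trivial, minimal and cocompact.

Otherwise there is exactly one edge $e$ at $v$ with $k\subset S_e$. By equivariance, for $g\in G_v$ and $f$ an edge at $v$,
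\begin{equation}\label{eq:unique}
gk\subset S_f\iff f=ge.\tag{$**$}
\end{equation}
This has three consequences.
\begin{itemize}
\item If $f\notin G_ve$, then $G_f$ is elliptic on $Y$, by \eqref{eq:elliptic}.
\item Every edge of $Y$ lies in exactly one of the subtrees $Y_f=\pi(S_f)$, $f\in G_ve$.
\item The edges of $Y_e$ form the single orbit $G_ek$. Since $k$ lies on the axis of an element of $G_e$, the $G_e$-tree $Y_e$ is essential. This is (a).
\end{itemize}

Apply Lemma~\ref{lem:stars} to the family $(Y_f)_{f\in G_ve}$. The result is a $G_v$-tree $X$ whose vertices are the vertices of $Y$ and new vertices $v_f$, with $gv_f=v_{gf}$. The stabilizer of $v_f$ is $G_f$, and the vertices of $Y$ keep their stabilizers. This gives (i), (ii), (b) and (d) for $X$. Every edge of $X$ is a translate of an edge $[v_e,y]$, where $y$ is one of the two ends of $k$ in $Y_e$. So $X$ is cocompact. The stabilizer of $[v_e,y]$ is the stabilizer of $y$ in $G_e$, which gives (c).

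If $G_e\neq G_v$, let $\Tv$ be the subtree of $X$ spanned by the vertices $v_f$. It inherits all the properties above, using (A3) for (i) and (ii). The group $G_v$ fixes no $v_f$ and no vertex of $Y$. Hence every invariant subtree of $X$ contains an edge, so it contains some $v_f$, so it contains $\Tv$. Thus $\Tv$ is non-trivial and minimal.

If $G_e=G_v$, let $\Tv=X$. An edge $f$ at $v$ whose stabilizer has finite index in $G_v$ satisfies $S_f=S_v\supset k$, so $f=e$. Finally, suppose that the other end of $e$ is $tv$ for some $t\in G$. Then $t$ is hyperbolic on $T$, because an elliptic element moves every vertex an even distance. Also $G_e\leq G_{tv}=G_{te}$, and hence $G_e\leq G_{t^ne}$ for all $n\geq0$. So $k\subset S_{t^ne}$ for infinitely many distinct edges $t^ne$, contradicting Lemma~\ref{lem:leaf}.
\end{proof}

\section{Splittings that are not reduced}

In the degenerate case the tree $X$ is a star with centre $v_e$, so it is neither non-trivial nor minimal. The proof in \cite{Touikan} asserts minimality without excluding this case. The following example shows that no other choice of vertex or tree can avoid the problem.

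\begin{example}\label{ex:degenerate}
Let $A$ and $B$ be copies of $\mathrm{SL}_3(\mathbb Z)$, a group that fixes a vertex in every action on a tree \cite[I.6.6]{Serre}. Let $G=A*B$, let $S$ be the Bass--Serre tree of this free product, and let $\calH=\emptyset$. Choose $a\in A$ and $b\in B$ of infinite order, and put $C=\bk{a}*\bk{b}\leq G$. Let $T$ be the Bass--Serre tree of the three-edge splitting
\[
G=A*_{\bk a}C*_{C}C*_{\bk b}B.
\]
It is cocompact, with infinite, finitely generated edge groups. It is also minimal: for $\alpha\in A\setminus\bk a$ and $\beta\in B\setminus\bk b$, the axis of $\alpha\beta$ contains edges from all three orbits. So all the hypotheses of \cite[Theorem 3.1]{Touikan} hold.

However, no vertex group has a non-trivial action on a tree satisfying (i). The conjugates of $A$ and $B$ have no non-trivial actions at all, and each remaining vertex group equals one of its incident edge groups.
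\end{example}

The degenerate case can always be removed by passing to a reduced tree. If $G_e=G_v$ and the ends of $e$ lie in different orbits, then collapsing the orbit of $e$ creates no new vertex or edge stabilizer and does not change the elliptic subgroups. Finitely many such collapses turn any non-trivial cocompact tree into a reduced one. Non-trivial one-edge splittings are already reduced.

The finite generation of the edge groups cannot be dropped, even for reduced trees. Let a free group of rank two act on a line $T$ by translations, through a surjection onto $\mathbb Z$. All vertex and edge groups equal the kernel, so again no non-trivial tree satisfies (i).

\end{document}
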